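\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wo}[1]{\widetilde{\overline{#1}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rS}{\mathrm{S}}
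\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}
\allowdisplaybreaks

\title[Four-dimensional consistency and B\"acklund transformations]
{Hirota's discrete KdV equation and the lattice sine-Gordon equation:
four-dimensional consistency and classification of B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakazono proved that Hirota's discrete KdV equation and the lattice sine-Gordon equation are consistent around a cube (CAC), and extended them to the lattice $\bbZ^3$.
We construct a consistent system on $\bbZ^4$ with the lattice sine-Gordon equation on every coordinate plane, and prove that no such system exists in higher dimension.
We also classify the nontrivial CAC-type B\"acklund transformations of both equations when consecutive lattice parameters are distinct.
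Without this restriction, we show that the discrete KdV equation has no nontrivial CAC-type auto-B\"acklund transformation, and that neither equation has a CAC-type B\"acklund transformation with the tetrahedron property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Two partial difference equations on $\bbZ^2$ are studied here.
The first is the non-autonomous form of Hirota's discrete Korteweg-de Vries (dKdV) equation \cite{Hirota,KO},
\begin{equation}\label{eq:dKdV}
 u_{l+1,m+1}-u_{l,m}
 =\frac{\be_{m+1}-\al_l}{u_{l,m+1}}-\frac{\be_m-\al_{l+1}}{u_{l+1,m}},
\end{equation}
and the second is the lattice sine-Gordon (lsG) equation \cite{KN},
\begin{equation}\label{eq:lsG}
 \frac{x_{l+1,m+1}}{x_{l,m}}
 =\left(\frac{p_{l+1}-q_mx_{l+1,m}}{q_m-p_{l+1}x_{l+1,m}}\right)
 \left(\frac{q_{m+1}-p_lx_{l,m+1}}{p_l-q_{m+1}x_{l,m+1}}\right).
\end{equation}
The parameters are complex. We always assume that $\al_l\neq\be_m$, $p_lq_m\neq0$ and $p_l^2\neq q_m^2$ for all $l$ and $m$.

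Consistency around a cube (CAC) \cite{NW,BS} is a standard criterion for the integrability of quad-equations; Appendix \ref{app:CAC} contains the definitions.
The classifications by Adler, Bobenko and Suris (ABS) \cite{ABS03,ABS09}, Boll \cite{Boll11} and Hietarinta \cite{Hietarinta} rest on extra hypotheses, such as the tetrahedron property or homogeneity, and they contain neither \eqref{eq:dKdV} nor \eqref{eq:lsG}.
Other kinds of consistency were found first.
Atkinson \cite{Atkinson} embedded the autonomous dKdV equation in a multidimensionally consistent multi-quadratic equation, and consistency around a broken cube was established in \cite{JN,N22}.

The CAC property itself is due to Nakazono \cite{N}. With the notation of \S\ref{sub:notation}, put
\begin{equation}\label{eq:EF}
 \cE=\frac{(q_m-p_lx)(p_{l+1}-q_m\ol x)}{\ol x},\qquad
 \cF=\frac{(q_m-p_lx)(p_l-q_{m+1}\wt x)}{x}.
\end{equation}
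By \cite[Theorem 2.5]{N}, the pair
\begin{equation}\label{eq:N1}
 -u\ol u=\cE,\qquad -u\wt u=\cF\qquad(p_l^2=\al_l-\ga,\quad q_m^2=\be_m-\ga)
\end{equation}
is a CAC-type B\"acklund transformation (BT) from \eqref{eq:dKdV} to \eqref{eq:lsG}.
Replacing $x$ by $1/x$ gives the BT of \cite[Theorem 2.1]{N}.
By \cite[Theorem 2.7]{N}, the pair
\begin{equation}\label{eq:N2}
 \cE=\frac{(P_l-Q_mX)(Q_m-P_{l+1}\ol X)}{X},\qquad
 \cF=\frac{(P_l-Q_mX)(Q_{m+1}-P_l\wt X)}{\wt X},
\end{equation}
where $P_l^2=p_l^2-\la$ and $Q_m^2=q_m^2-\la$, is a CAC-type BT from \eqref{eq:lsG} to the lsG equation for $X$ with parameters $P_l,Q_m$.
Its iteration is a system on $\bbZ^3$ with the lsG equation on every coordinate plane \cite[\S3.2]{N}.

Two questions remain. The first concerns higher dimensions.
An equation of the list in \cite{ABS03} involves only the parameters of its own square, so it extends to every $\bbZ^N$.
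In Nakazono's system each equation also involves the parameter of the transversal direction, and a fourth direction cannot be added in the same way.
The second question is whether there are CAC-type BTs other than \eqref{eq:N1} and \eqref{eq:N2}, for instance an auto-BT of the dKdV equation.

Our results are the following.
\begin{enumerate}
\item[(i)] Every lsG equation lies in an explicit consistent system on $\bbZ^4$ whose coordinate planes all carry lsG equations (Theorem \ref{thm:4D}).
\item[(ii)] Four is the largest dimension in which this is possible (Theorem \ref{thm:bound}).
\item[(iii)] When consecutive parameters are distinct, we find all nontrivial CAC-type BTs of both equations. The list contains a BT of the lsG equation which does not appear in \cite{N} (Theorems \ref{thm:family} and \ref{thm:class}).
\item[(iv)] For all parameters, autonomous ones included, the dKdV equation has no nontrivial CAC-type auto-BT, and no CAC-type BT of either equation has the tetrahedron property. Two BTs of the form \eqref{eq:N1} cannot be superposed by a quad-equation (Corollary \ref{cor:auto}, Theorems \ref{thm:tet} and \ref{thm:super}).
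\end{enumerate}

In (iii) the unknown quad-equations are arbitrary and may change from face to face.
The proofs compare the singularities of adjacent faces of a cube, an idea of ABS \cite{ABS09} that was developed in \cite{Boll11}.
All edge biquadratics of \eqref{eq:dKdV} and \eqref{eq:lsG} are degenerate in the sense of \cite{ABS09}, so a single cube gives little information.
We use the four cubes around a lattice point together.

\subsection{Notation and Terminology}\label{sub:notation}
\begin{itemize}
\item
As in \cite{N}, a bar is the shift $l\to l+1$ and a tilde is the shift $m\to m+1$.
We put $\ka=\be_m-\al_l$ for the dKdV equation, and
\[
 \ka=q_m^2-p_l^2,\qquad g=\frac{p_l-q_mx}{q_m-p_lx}
\]
for the lsG equation. The two equations then read
$\wo u-u=\wt\ka/\wt u-\ol\ka/\ol u$ and $\wo x/x=\ol g/\wt g$.
When both are treated at once, the variable is called $x$.

\item
Variables take values in $\bbP^1$.
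A \emph{quad-equation} is given by an irreducible polynomial of degree one in each of the four variables of a square.
A \emph{consistent system} on $\bbZ^N$, or on a box in $\bbZ^N$, assigns a quad-equation to each elementary square so that each elementary cube has the CAC property.
Two systems are \emph{equivalent} if they differ by M\"obius transformations of the variables, chosen independently at each vertex.

\item
A quad-equation is \emph{separable} if it can be written as
\begin{equation}\label{eq:sep}
 t_0t_{12}=t_1t_2\qquad\text{or}\qquad t_0+t_{12}=t_1+t_2,
\end{equation}
where $t_0,t_1,t_2,t_{12}$ are M\"obius functions of $x,\ol x,\wt x,\wo x$, respectively.
In the first case, the \emph{special values} of a variable are the two values where its $t$ is $0$ or $\infty$, each with multiplicity one.
In the second case there is one special value, where $t=\infty$, with multiplicity two.
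Equations \eqref{eq:dKdV} and \eqref{eq:lsG} are separable, with
\[
 (t_0,t_1,t_2,t_{12})=\bigl(u,\ \ol\ka/\ol u,\ -\wt\ka/\wt u,\ -\wo u\,\bigr)
 \quad\text{and}\quad\bigl(x,\ 1/\ol g,\ \wt g,\ 1/\wo x\,\bigr).
\]

\item
Let $l$ increase to the east and $m$ to the north.
The edges at a vertex are called $\rE,\rN,\rW,\rS$, and the squares $\NE,\NW,\SW,\SE$.
The variable at the vertex has a set $\Sigma^+$ of special values for the squares $\NE,\SW$, and a set $\Sigma^-$ for $\NW,\SE$:
\begin{equation}\label{eq:Sigma}
\begin{array}{lll}
 \text{dKdV:}&\Sigma^+=\{\infty\},&\Sigma^-=\{0\},\\
 \text{lsG:}&\Sigma^+=\{0,\infty\},&\Sigma^-=\{p_l/q_m,\ q_m/p_l\}.
\end{array}
\end{equation}
In both cases $\Sigma^+\cap\Sigma^-=\emptyset$.
\end{itemize}

\subsection{Plan of the paper}
Results (i) and (ii) are proved in \S\ref{sec:4D}.
The classification occupies \S\ref{sec:class}, and \S\ref{sec:no} treats the tetrahedron property and superposition.
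Open cases are listed in \S\ref{sec:conclusion}.
Appendix \ref{app:CAC} gives the definitions and a lemma on poles that is used throughout.
Appendix \ref{app:proof} proves Lemma \ref{lem:form}, on which the classification rests.

\section{A consistent system on the 4-dimensional integer lattice}\label{sec:4D}
We first construct the system and then show that its dimension is maximal.

\subsection{The system on $\bbZ^4$}
Let $n=(n_1,\dots,n_4)\in\bbZ^4$ and $|n|=n_1+\dots+n_4$.
Take sequences $a_i=a_i(n_i)$, $i=1,\dots,4$, no two of which have a value in common.
Write $a_i'=a_i(n_i+1)$, $y=y(n)$, $y_i=y(n+e_i)$ and $y_{ij}=y(n+e_i+e_j)$.
For $\{i,j,k,h\}=\{1,2,3,4\}$, we place on the square with vertices $n$, $n+e_i$, $n+e_j$, $n+e_i+e_j$ the equation
\begin{subequations}\label{eq:4D}
\begin{equation}\label{eq:4Dodd}
 \frac{(y-a_i)(y_{ij}-a_j')}{(y-a_j)(y_{ij}-a_i')}
 =\frac{y_j+a_ia_j'+a_ka_h}{y_i+a_i'a_j+a_ka_h}
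\end{equation}
if $|n|$ is odd, and the equation
\begin{equation}\label{eq:4Deven}
 \frac{(y+a_ia_k+a_ja_h)(y_{ij}+a_j'a_k+a_i'a_h)}{(y+a_ja_k+a_ia_h)(y_{ij}+a_i'a_k+a_j'a_h)}
 =\frac{(y_i-a_k)(y_j-a_h)}{(y_i-a_h)(y_j-a_k)}
\end{equation}
\end{subequations}
if $|n|$ is even.
Neither equation changes under $i\leftrightarrow j$ or $k\leftrightarrow h$.
The system is therefore well defined and symmetric in the four directions.

\begin{theorem}\label{thm:4D}
The system \eqref{eq:4D} is consistent.
Its restriction to any two-dimensional coordinate plane is equivalent to an lsG equation, and every lsG equation \eqref{eq:lsG} arises in this way.
\end{theorem}

\begin{proof}
\emph{A common form of the two equations.}
At a vertex $n$, for each $S\subset\{1,2,3,4\}$ with $|S|\equiv|n|\pmod 2$, define a polynomial $\theta_S$ in $y$ by
\[
 \theta_\emptyset=1,\qquad \theta_{\{i\}}=y-a_i,\qquad
 \theta_{\{i,j\}}=y+a_ia_j+a_ka_h,\qquad \theta_{S^c}=\theta_S.
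\]
Let $\sd$ denote symmetric difference and put $e_I=\sum_{i\in I}e_i$.
Suppose that $S$ contains exactly one of $i,j$, and set
\[
 \Theta(I)=\left.\frac{\theta_{S\sd I}}{\theta_{S\sd\{i,j\}\sd I}}\right|_{n+e_I}
 \qquad(I\subset\{i,j\}).
\]
Taking $S=\{i\}$ or $S=\{i,k\}$ shows that both equations \eqref{eq:4D} are
\begin{equation}\label{eq:Theta}
 \Theta(\emptyset)\,\Theta(\{i,j\})=\Theta(\{i\})\,\Theta(\{j\}).
\end{equation}
Any other such $S$ gives the same $\Theta$ or its reciprocal.

Put $[S,T]=\theta_S\,\partial_y\theta_T-\theta_T\,\partial_y\theta_S$.
Let $f_{ij}(S)$ be $1$, $-1$, $a_j-a_i$ or $a_i-a_j$ according as $S\cap\{i,j\}$ is $\emptyset$, $\{i,j\}$, $\{i\}$ or $\{j\}$.
For every $S$ we have
\begin{equation}\label{eq:wronskian}
 [S,S\sd\{i,j\}]=f_{ij}(S)\,f_{kh}(S)\neq0.
\end{equation}
By symmetry and complementation it suffices to check $S=\emptyset$, $\{i,j\}$, $\{i\}$, $\{k\}$, $\{i,k\}$.
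Both sides are then $1$, $-1$, $a_j-a_i$, $a_h-a_k$, $(a_j-a_i)(a_h-a_k)$, respectively.

\emph{Consistency.}
By symmetry we need only consider the cube with vertices $n+e_I$, $I\subset\{1,2,3\}$.
Put $S_I=I$ if $|n|$ is even and $S_I=I\cup\{4\}$ if $|n|$ is odd.
At the vertex $n+e_I$, for each cyclic permutation $(i,j,k)$ of $(1,2,3)$, define
\[
 U_i=S_I\sd\{j,k\},\qquad c_i=[U_j,U_k],\qquad T_i=c_i\,\theta_{U_i}.
\]
The $\theta_{U_i}$ are pairwise independent polynomials of degree at most one.
Hence $T_1+T_2+T_3=0$, and $y\mapsto(T_1:T_2:T_3)$ is an isomorphism from $\bbP^1$ onto this line in $\bbP^2$.

On either face in the directions $i,j$, the equation is \eqref{eq:Theta} with $\Theta=\theta_{U_i}/\theta_{U_j}$.
By \eqref{eq:wronskian},
\[
 c_i=f_{jk}(U_j)f_{i4}(U_j),\qquad c_j=f_{ki}(U_k)f_{j4}(U_k).
\]
On that face, each of these four factors depends on only one of the two varying coordinates.
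Such factors cancel from \eqref{eq:Theta}, so we may take $\Theta=T_i/T_j$ instead.

Now take six indeterminates $\xi_i^0,\xi_i^1$ $(i=1,2,3)$.
At $n+e_I$, let $\xi_i$ be $\xi_i^1$ if $i\in I$ and $\xi_i^0$ otherwise, and define $y$ by
\[
 (T_1:T_2:T_3)=(\xi_2-\xi_3:\xi_3-\xi_1:\xi_1-\xi_2).
\]
The ratio $T_i/T_j=(\xi_j-\xi_k)/(\xi_k-\xi_i)$ satisfies \eqref{eq:Theta}, so all six face equations hold.
Among $y,y_1,y_2,y_3$, the first is a nonconstant function of the $\xi_i^0$, and $y_i$ is the only one that involves $\xi_i^1$.
These four values are thus algebraically independent, which proves the CAC property.

\emph{Coordinate planes.}
Fix $n_3,n_4$, write $(l,m)=(n_1,n_2)$, and choose $p_l,q_m$ with
\begin{equation}\label{eq:pq}
 p_l^2=\frac{a_1-a_4}{a_1-a_3},\qquad q_m^2=\frac{a_2-a_4}{a_2-a_3}.
\end{equation}
Define $x$ by the first column below. The second column follows from the definition of $g$.
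\begin{equation}\label{eq:xy}
\begin{aligned}
 x&=\frac{q_m(a_2-a_3)}{p_l(a_1-a_3)}\,\frac{y-a_1}{y-a_2},&
 g&=\frac{1}{p_lq_m}\,\frac{y-a_4}{y-a_3}&&(|n|\text{ odd}),\\
 x&=\frac{q_m}{p_l}\,\frac{y+a_1a_3+a_2a_4}{y+a_2a_3+a_1a_4},&\quad
 g&=\frac{y+a_1a_2+a_3a_4}{p_lq_m(a_1-a_3)(a_2-a_3)}&&(|n|\text{ even}).
\end{aligned}
\end{equation}
Substitution of \eqref{eq:xy} into $\wo x/x=\ol g/\wt g$ gives \eqref{eq:4D} with $(i,j,k,h)=(1,2,3,4)$, since the constant factors cancel.

Conversely, \eqref{eq:lsG} is unchanged when all $p_l,q_m$ are multiplied by one nonzero constant.
We may therefore assume that no $p_l^2$ or $q_m^2$ equals $1$.
For any $a_3\neq a_4$, the relations \eqref{eq:pq} then determine admissible sequences $a_1$ and $a_2$.
\end{proof}

\begin{remark}
In an elementary 4-cube, any two of the four cubes at the last vertex share a face containing that vertex.
Hence $y,y_1,\dots,y_4$ determine all sixteen values without ambiguity.
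With the usual interpretation of such consistency (see \cite{Boll13}), the directions $3$ and $4$ are two commuting auto-BTs of the lsG equation with free parameters $a_3'$ and $a_4'$.
Their superposition formula is \eqref{eq:4D} with $\{i,j\}=\{3,4\}$.

The restriction of \eqref{eq:4D} to a hyperplane $n_3=\text{const}$ is the system on $\bbZ^3$ in \cite[\S3.2]{N}.
Its variable is $1/x$, with $x$ as in \eqref{eq:xy}, and its parameters $\al,\be,\ga$ are $1/(a_i-a_3)$ for $i=1,2,4$.
\end{remark}

\subsection{Maximality of the dimension}

\begin{theorem}\label{thm:bound}
Consider a consistent system on $\bbZ^N$, $N\geq3$, whose restriction to each two-dimensional coordinate plane is equivalent to a dKdV or an lsG equation.
Then all of them are lsG equations, and $N\leq4$.
\end{theorem}

\begin{proof}
Fix a vertex and write $e_{-j}=-e_j$.
For $j=\pm2,\dots,\pm N$, let $\Sigma_j$ be the set of special values of its variable for the square spanned by $e_1$ and $e_j$.
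By \eqref{eq:Sigma}, $\Sigma_j\cap\Sigma_{-j}=\emptyset$.

Suppose that $|j|\neq|k|$ and $\Sigma_j\cap\Sigma_k=\emptyset$.
Apply Lemma \ref{lem:pole} to the cube spanned by $e_1,e_j,e_k$, taking each of these two squares in turn as the bottom.
Every element of $\Sigma_j\cup\Sigma_k$ is then special, with the same multiplicity, for the square spanned by $e_j$ and $e_k$.
The total multiplicity would be four instead of two.
Hence $\Sigma_j\cap\Sigma_k\neq\emptyset$ whenever $|j|\neq|k|$.

It follows that $\Sigma_j$ meets the two disjoint sets $\Sigma_{\pm k}$.
So it has two elements, both in $\Sigma_k\cup\Sigma_{-k}$.
As the vertex and the direction $e_1$ are arbitrary, no plane carries the dKdV equation.
Moreover $\Sigma_j\neq\Sigma_k$, because only the former meets $\Sigma_{-k}$.
The sets $\Sigma_j$ are thus $2(N-1)$ distinct pairs in the four-element set $\Sigma_2\cup\Sigma_{-2}$, and $2(N-1)\leq6$.
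\end{proof}

\begin{remark}
If the lsG equation is required only on the planes in the directions $1,2$, there is a consistent system in every dimension.
For $\la=0$, the BT \eqref{eq:N2} says that $\cE$ and $\cF$ have the same values on the solutions $x$ and $1/X$.
Impose this BT in each direction $i\geq3$.
On the squares in two directions $i,j\geq3$, impose the cross-ratio equation, which has the CAC property \cite{BS}.
The cubes in the directions $1,i,j$ are consistent, because a fixed value of $\cE$ defines one M\"obius map $x\mapsto\ol x$ for all four solutions.
The same holds for $2,i,j$.
This is the classical superposition rule for Riccati equations, and the BTs in it carry no parameter.
\end{remark}

\section{Classification of CAC-type B\"acklund transformations}\label{sec:class}
From now on, BT means CAC-type BT, and the new variable is called $v$.
We describe a family of BTs and then show that it is complete.

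\subsection{A family of BTs of the lsG equation}
Let $\mu_0,\mu_1,\la$ be constants.
Put $\mu=\mu_{l+m}$ and $\mu^*=\mu_{l+m+1}$, with indices modulo $2$, and $R_l=\mu_0\mu_1p_l^2-\la$.
Consider the pair
\begin{equation}\label{eq:BT}
 \cE=\frac{v\,(R_{l+1}\ol v+\mu\ol\ka)}{1-\mu v},\qquad
 \cF=\frac{v\,(R_l\wt v+\mu\wt\ka)}{1-\mu^*\wt v},
\end{equation}
together with the equation
\begin{equation}\label{eq:top}
 \wo v\left(R_{l+1}+\frac{\mu\ol\ka}{\ol v}\right)-v\left(R_l+\frac{\mu\wt\ka}{\wt v}\right)
 =\frac{\ol\ka}{\ol v}-\frac{\wt\ka}{\wt v}+\mu^*(p_{l+1}^2-p_l^2).
\end{equation}

\begin{theorem}\label{thm:family}
The pair \eqref{eq:BT} is a nontrivial BT from \eqref{eq:lsG} to \eqref{eq:top} in each of the following cases:
\begin{enumerate}
\item[(I)] $\mu_0=\mu_1=1$, and $\la$ differs from all $p_l^2$ and $q_m^2$;
\item[(II)] $\mu_0=\mu_1=0$ and $\la=1$;
\item[(III)] $\{\mu_0,\mu_1\}=\{0,1\}$ and $\la=1$.
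\end{enumerate}
\end{theorem}

\begin{proof}
For generic $\mu_0,\mu_1,\la$, take \eqref{eq:N2} with $\la$ replaced by $\la/(\mu_0\mu_1)$ and substitute $\mu v=1-Q_mX/P_l$.
The result is \eqref{eq:BT}.
The lsG equation for $X$ is the relation $\cE\wt\cE=\cF\ol\cF$ between the right-hand sides, and it becomes
\[
 (1-\mu\wo v)(R_{l+1}+\mu\ol\ka/\ol v)=(1-\mu v)(R_l+\mu\wt\ka/\wt v).
\]
This is \eqref{eq:top} multiplied by $\mu$.
So the CAC property holds for generic parameters by \cite[Theorem 2.7]{N}.
On each cube it is an identity of rational functions of the initial values and of $\mu_0,\mu_1,\la$.
It persists in cases (I)--(III), because all six face equations remain quad-equations there.

The maps $L$ and $M$ of \eqref{eq:LM} have the poles $\{q_m/p_l,\infty\}$ and $\{q_m/p_l,0\}$ in $x$.
Hence $LM^{-1}$ depends on $x$, and the BT is nontrivial.
\end{proof}

Case (I) is \eqref{eq:N2}, and case (II) is \eqref{eq:N1} read backwards.
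In case (III), Equation \eqref{eq:top} is a checkerboard of the two equations
\begin{equation}\label{eq:mixed}
\begin{aligned}
 &\wo v-v=\wt\ka/\wt v-\ol\ka/\ol v+p_l^2-p_{l+1}^2&&(\mu=0),\\
 &(1-\wo v)(1-\ol\ka/\ol v)=(1-v)(1-\wt\ka/\wt v)&&(\mu=1).
\end{aligned}
\end{equation}
Both forms in \eqref{eq:sep} occur, so \eqref{eq:mixed} is equivalent to neither \eqref{eq:dKdV} nor \eqref{eq:lsG}.

\subsection{Completeness of the list}
For $\ep_0,\ep_1\in\{\pm1\}$, with indices modulo $2$, the substitution
\begin{equation}\label{eq:inv}
 x\to x^{\ep_{l+m}},\qquad p_l\to p_l^{\ep_0\ep_1},\qquad q_m\to q_m^{\ep_0\ep_1}
\end{equation}
sends $g$ to $g^{\ep_{l+m+1}}$. It therefore preserves the form of \eqref{eq:lsG}.
We consider BTs for which at least one of the following conditions holds.
\begin{enumerate}
\item[(a)] Consecutive parameters are distinct: for all $l,m$, we have $\al_{l+1}\neq\al_l$ and $\be_{m+1}\neq\be_m$ in \eqref{eq:dKdV}, or $p_{l+1}^2\neq p_l^2$ and $q_{m+1}^2\neq q_m^2$ in \eqref{eq:lsG}. The equation for $v$ is arbitrary.
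\item[(b)] The equation for $v$ is equivalent to a dKdV or an lsG equation. The parameters are arbitrary.
\end{enumerate}

\begin{theorem}\label{thm:class}
Assume {\rm(a)} or {\rm(b)}. Up to M\"obius transformations of the variables $v_{l,m}$, the following hold.
\begin{enumerate}
\item The nontrivial BTs of the dKdV equation are exactly
\begin{equation}\label{eq:BTdKdV}
 -u\ol u=\frac{v\bigl((\al_{l+1}-\ga)\ol v+\ol\ka\bigr)}{1-v},\qquad
 -u\wt u=\frac{v\bigl((\al_l-\ga)\wt v+\wt\ka\bigr)}{1-\wt v},
\end{equation}
where $\ga$ differs from all $\al_l$ and $\be_m$. This is \eqref{eq:N1} with $v=1-q_m/(p_lx)$.
\item After one of the four substitutions \eqref{eq:inv}, every nontrivial BT of the lsG equation is one of those in Theorem \ref{thm:family}.
\end{enumerate}
\end{theorem}

The next lemma reduces the proof to finding a few constants at each vertex.
In its formulas, a factor $x-\infty$ or $v-\infty$ stands for $1$.

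\begin{lemma}\label{lem:form}
Take a nontrivial BT of \eqref{eq:dKdV} or \eqref{eq:lsG} satisfying {\rm(a)} or {\rm(b)}.
At each vertex there are four distinct points $\pi_\nu=(s_\nu,r_\nu)\in\bbP^1\times\bbP^1$, $\nu=\NE,\NW,\SW,\SE$, with
\[
 \{s_\NW,s_\SE\}=\Sigma^+,\qquad \{s_\NE,s_\SW\}=\Sigma^-,\qquad
 \{r_\NW,r_\SE\}\cap\{r_\NE,r_\SW\}=\emptyset,
\]
such that the BT has the form
\begin{subequations}\label{eq:form}
\begin{align}
 \frac{(x-s_\NE)(\ol x-\ol s_\SW)}{(x-s_\SE)(\ol x-\ol s_\NW)}
 &=C\,\frac{(v-r_\NE)(\ol v-\ol r_\SW)}{(v-r_\SE)(\ol v-\ol r_\NW)},\label{eq:formE}\\
 \frac{(x-s_\NE)(\wt x-\wt s_\SW)}{(x-s_\NW)(\wt x-\wt s_\SE)}
 &=D\,\frac{(v-r_\NE)(\wt v-\wt r_\SW)}{(v-r_\NW)(\wt v-\wt r_\SE)},\label{eq:formN}
\end{align}
\end{subequations}
with nonzero constants $C=C_{l,m}$ and $D=D_{l,m}$.
For the lsG equation we also have:
\begin{enumerate}
\item Equation \eqref{eq:formE} is satisfied by the pairs $(\pi_\NW,\ol\pi_\NE)$ and $(\pi_\SW,\ol\pi_\SE)$, and Equation \eqref{eq:formN} by $(\pi_\SE,\wt\pi_\NE)$ and $(\pi_\SW,\wt\pi_\NW)$.
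\item For any two adjacent vertices, $s_\NW=0$ at the first if and only if $g(s_\NE)=\infty$ at the second.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:proof}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) Here $s_\NW=s_\SE=\infty$ and $s_\NE=s_\SW=0$, so the four $r_\nu$ are distinct.
Normalize them to $(r_\NE,r_\NW,r_\SE,r_\SW)=(0,\infty,1,-\rho)$, where $\rho=\rho_{l,m}\neq0,-1$.
With nonzero constants $A=A_{l,m}$ and $B=B_{l,m}$, the equations \eqref{eq:form} become
\[
 z_1:=\frac{u(1-v)}{v}=-\frac{A(\ol v+\ol\rho)}{\ol u},\qquad
 z_2:=\frac uv=-\frac{B(\wt v+\wt\rho)}{\wt u(1-\wt v)}.
\]
Put $z_3=\wt z_1$ and $z_4=\ol z_2$. Eliminating the $v$-variable at each corner of the square gives
\begin{gather*}
 u=z_2-z_1,\qquad \frac{A\ol\rho}{\ol u}=-z_1-\frac A{z_4},\\
 \frac{B\wt\rho}{\wt u}=-z_2-\frac{B(1+\wt\rho)}{z_3},\qquad
 \wo u=\frac{\ol B}{z_4}-\frac{\wt A(1+\wo\rho)}{z_3}.
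\end{gather*}
The $z_i$ determine $u,\ol u,\wt u,v$, so they are algebraically independent.
The coefficients of $z_1$, $z_2$, $1/z_4$ and $1/z_3$ in the dKdV equation must therefore vanish:
\[
 A\ol\rho=\ol\ka,\qquad B\wt\rho=\wt\ka,\qquad \ol B=A,\qquad
 \wt A(1+\wo\rho)=B(1+\wt\rho).
\]
Put $R=\ka/\rho$. These relations say that $A=\ol R$ and $B=\wt R$, that $R$ is independent of $m$, and that $R+\ka$ is independent of $l$.
Hence $R=\al_l-\ga$ and $R+\ka=\be_m-\ga$ for a constant $\ga$. Both are nonzero, and we obtain \eqref{eq:BTdKdV}.
Conversely, \eqref{eq:BTdKdV} is the BT \eqref{eq:N1}. It is nontrivial, since $z_2-z_1=u$ shows that $LM^{-1}$ depends on $u$.

(2) By Lemma \ref{lem:form}(2), the positions of the $s_\nu$ at one vertex determine them at all vertices.
After a substitution \eqref{eq:inv} we may thus assume that, everywhere,
\[
 (s_\NE,s_\NW,s_\SE,s_\SW)=(q_m/p_l,\ 0,\ \infty,\ p_l/q_m).
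\]
Normalize $(r_\NE,r_\NW,r_\SE,r_\SW)=(0,\infty,1/\mu,-\rho)$.
Here $\mu$ and $\rho$ are unknown complex functions of $(l,m)$ with $1+\mu\rho\neq0$, and each $v_{l,m}$ may still be rescaled.
The equations \eqref{eq:form} become
\[
 \cE=\frac{A\,v(\ol v+\ol\rho)}{1-\mu v},\qquad
 \cF=\frac{B\,v(\wt v+\wt\rho)}{1-\wt\mu\wt v}\qquad(AB\neq0).
\]
Evaluating them, in homogeneous coordinates, at the four pairs of Lemma \ref{lem:form}(1) gives
\begin{equation}\label{eq:constants}
 A\ol\rho=\mu\ol\ka,\qquad A\rho\,(1+\ol\mu\,\ol\rho)=\ol\mu\ka\,(1+\mu\rho),\qquad
 B\wt\rho=\mu\wt\ka,\qquad B\rho=\wt\mu\ka.
\end{equation}
So for any two adjacent vertices, $\mu=0$ at the first if and only if $\rho=0$ at the second.
Whether $\mu$ vanishes therefore depends only on the parity of $l+m$, and three cases remain.

Suppose that $\mu$ never vanishes. Rescale so that $\mu=1$, and put $R=\ka/\rho$.
Then \eqref{eq:constants} reads $A=\ol R$, $\ol R+\ol\ka=R+\ka$ and $B=\wt R=R$.
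Thus $R=p_l^2-\la$ and $R+\ka=q_m^2-\la$, both nonzero. This is case (I).

Suppose that $\mu$ vanishes everywhere, so that $\rho$ does too.
The lsG equation implies $\cE\wt\cE=\cF\ol\cF$, whence $A\wt A=B\ol B$.
This is the condition for solving $c\ol c=-A$, $c\wt c=-B$ for a function $c$ on $\bbZ^2$.
In the variable $cv$ we obtain case (II).

Suppose that $\mu$ vanishes for exactly one parity.
Rescale so that $(\mu,\rho)=(0,-\ka)$ at those vertices and $(\mu,\rho)=(1,0)$ at the others.
Then \eqref{eq:constants} gives $A=B=-1$, and we obtain case (III).
\end{proof}

\begin{corollary}\label{cor:auto}
For any values of the parameters, there is no nontrivial BT between two dKdV equations.
\end{corollary}

\begin{proof}
Condition (b) would hold, so by Theorem \ref{thm:class}(1) the equation for $v$ would be equivalent to an lsG equation.
By \eqref{eq:Sigma}, dKdV and lsG equations have different numbers of special values.
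\end{proof}

\begin{remark}
In \cite[Remarks 2.4 and 2.6]{N} it is left open how to put a spectral parameter into the Lax pair of the lsG equation that comes from \eqref{eq:N1}.
The pair \eqref{eq:BT} with $\la=1$ and $\mu_0=\mu_1=\mu$ is a one-parameter family containing it at $\mu=0$; the other members are equivalent to \eqref{eq:N2}.
Theorem \ref{thm:class}(2) shows that no essential parameter can be inserted in the BT while $v$ continues to satisfy a dKdV equation.
\end{remark}

\begin{remark}\label{rem:auto}
Theorem \ref{thm:class} fails if both (a) and (b) are dropped.
For constant $\ka$, the dKdV equation implies
$\wt u\wo u-\ka=(u\ol u-\ka)\wt u/\ol u$ and $\ol u\wo u+\ka=(u\wt u+\ka)\ol u/\wt u$.
Hence
\[
 \ol v=(u\ol u-\ka)v,\qquad v=(u\wt u+\ka)\wt v
\]
is a nontrivial BT to the equation $\wo v(\ol v+\ka v)=\ol v(v-\ka\wt v)$.
It is not equivalent to \eqref{eq:BTdKdV}, since $\det L$ has the factor $u\ol u-\ka$.
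\end{remark}

\section{The tetrahedron property and superposition}\label{sec:no}
The BTs of \cite{N} lack the tetrahedron property.
The next theorem shows that this cannot be avoided. It assumes neither nontriviality nor (a) or (b).

\begin{theorem}\label{thm:tet}
No BT of \eqref{eq:dKdV} or \eqref{eq:lsG} has the tetrahedron property.
\end{theorem}

\begin{proof}
Suppose that $\ol ML=\wt LM$ is independent of $x$ on every square.
Fix a generic $\ol x$, then any $c\notin\Sigma^+$, and then a generic $\wt x$.
The map $\ol M$ is regular at $x=c$, and hence so is $L$.
Thus all poles of $L$ in $x$ lie in $\Sigma^+$, and the same holds for $M$.
In particular $\det L$ and $\det M$ have no mixed factor, and Lemma \ref{lem:factor} applies.
The poles of $Z_\rE$ and $Z_\rN$ lie in $\Sigma^+$.
By that lemma, $Z_\rS$ and $Z_\rW$ also have poles of total order two in $\Sigma^+$.
So none of the four pencils has a pole in $\Sigma^-$.

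Give $\ol x$ and $\wt x$ the special values with $(t_1,t_2)=(0,\infty)$ for the lsG equation, or $(\infty,\infty)$ for the dKdV equation.
They lie in the sets $\Sigma^-$ of their vertices, and the bottom equation now holds for all $x$ and $\wo x$.
At these values, $L$ and $M$ are pencils in $x$, and $\ol M$ is a pencil in $\wo x$.
By continuity, the top equation holds for $v$, $\ol v=Lv$, $\wt v=Mv$ and $\wo v=\ol M\ol v$.
Here $v,\ol v,\wo v$ are independent, while $\wt v$ is a function of $v$ and $\ol v$ alone.
This is impossible for a quad-equation.
\end{proof}

The dKdV equation also has no counterpart of the superposition formula in \S\ref{sec:4D}.

\begin{theorem}\label{thm:super}
Consider a consistent system on $\bbZ^2\times\{0,1\}^2$ with the dKdV equation on $\bbZ^2\times\{(0,0)\}$.
If each of the two BTs from this plane satisfies {\rm(a)} or {\rm(b)}, they cannot both be nontrivial.
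\end{theorem}

\begin{proof}
Suppose that they are. Call their variables $v$ and $w$, and call the fourth variable $X$.
By Theorem \ref{thm:class} we may take both BTs in the form \eqref{eq:BTdKdV}.
Then $\ol v=L(U)v$ and $\ol w=L'(U)w$, where $U=u\ol u$.
The quad-equation for $u,v,w,X$ gives $X=H(u,v)w$.

Since $X$ depends on $u$, it is transcendental over $\bbC(U,v,w)$.
The two faces containing $X$ and $\ol X$ express $\ol X$ as a M\"obius function of $X$, over $\bbC(U,v)$ and over $\bbC(U,w)$, respectively.
These two maps must coincide, so they equal a map $\Lambda(U)$ that depends on $U$ alone. Hence
\[
 \Lambda(U)\,H(u,v)=\ol H\bigl(\ol u,L(U)v\bigr)\,L'(U).
\]
Thus $L(U)$ carries the poles of $H(u,\cdot)$ onto those of $\ol H(\ol u,\cdot)$.

Let the algebraic function $v=\psi(u)$ be a pole of the pencil $H(u,\cdot)$.
Each equation in \eqref{eq:BTdKdV} equates a function of $(u,v)$ with a function of the variables at a neighbouring vertex, where the value of $u$ is independent.
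So the former function is constant along $v=\psi(u)$.
The argument applies to each of the edges $\rN$, $\rE$, $\rW$, and shows that
\[
 \frac u\psi,\qquad \frac u\psi-u,\qquad \frac{(\al_l-\ga)\psi+\ka}{u}
\]
are constants in $\bbP^1$.
The first two force $\psi=0$. The third is then $\ka/u$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The three-dimensional lsG system of \cite{N} is a section of the symmetric system \eqref{eq:4D}, and no further direction of the same kind can be added.
The reason is that the squares containing an edge use distinct pairs out of four special values, and the six squares of $\bbZ^4$ use all six pairs.
The same special values determine the nontrivial BTs under condition (a) or (b).
They also explain why classifications that assume the tetrahedron property contain neither equation.

Two kinds of BTs have not been classified here: those that are trivial on some squares, and those for which both (a) and (b) fail.
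Remark \ref{rem:auto} gives an example of the second kind, and a full list for the autonomous equations remains to be found.
Our nonexistence results concern scalar quad-equations only. They do not exclude multi-quadratic BTs such as the one in \cite{Atkinson}.

\appendix
\section{The CAC property and poles of Lax matrices}\label{app:CAC}
This appendix fixes the definitions and proves the lemma that compares adjacent faces.

\subsection{The CAC property}
Place $x,\ol x,\wt x,\wo x$ on the bottom of a cube, $v,\ol v,\wt v,\wo v$ above them, and a quad-equation on each face.
The cube has the \emph{CAC property} if the three values of $\wo v$ computed from $x,\ol x,\wt x,v$ agree as rational functions.
Equivalently, the six equations have a solution in which $x,\ol x,\wt x,v$ are algebraically independent.
These four variables generate the same field as $\ol x$ and its three neighbours.
So the property does not depend on the initial vertex, or on which face is called the bottom.

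Two of the side equations can be written as
\begin{equation}\label{eq:LM}
 \ol v=L(x,\ol x)\,v,\qquad \wt v=M(x,\wt x)\,v,
\end{equation}
where $2\times2$ matrices act by M\"obius transformations.
In homogeneous coordinates, the entries of $L$ have bidegree $(1,1)$ and no common factor, and $\det L\not\equiv0$. The same is true of $M$.
These determinants are the edge biquadratics of \cite{ABS09}.
On a cube with the CAC property, the bottom equation implies
\begin{equation}\label{eq:zc}
 \ol M(\ol x,\wo x)\,L(x,\ol x)=\wt L(\wt x,\wo x)\,M(x,\wt x)\qquad\text{in }\PGL.
\end{equation}

A \emph{CAC-type BT} of an equation on $\bbZ^2$ is a consistent system on $\bbZ^2\times\{0,1\}$ with that equation on the bottom.
It has the \emph{tetrahedron property} if, on every cube, $\wo v$ as a function of $x,\ol x,\wt x,v$ is independent of $x$.
We call it \emph{nontrivial} if there is no square on which \eqref{eq:zc} holds for independent $x,\ol x,\wt x,\wo x$.
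This covers both the strong and the weak BTs of \cite{Hietarinta}.
If \eqref{eq:zc} holds identically, then $LM^{-1}$ is independent of $x$.

\subsection{Poles}
Let $G$ be a rational map from $\bbP^1$ to $\PGL(\bbC)$ and let $c\in\bbP^1$.
Represent $G$ by a matrix that is holomorphic and nonzero at $c$, and let $d_c(G)$ be the order of vanishing of its determinant there.
If $d_c(G)=0$, we say that $G$ is \emph{regular} at $c$.
Otherwise $c$ is a \emph{pole} of order $d_c(G)$, and the \emph{kernel} of the matrix at $c$ is a point of $\bbP^1$.
Let $\deg G$ be the degree of a representative with coprime homogeneous entries. Then
\begin{equation}\label{eq:d}
 d_c(G^{-1})=d_c(G),\qquad d_c(GH)\leq d_c(G)+d_c(H),\qquad \sum_c d_c(G)=2\deg G.
\end{equation}
In particular, a map without poles is constant.
If $GH^{-1}$ is regular at $c$, then $G$ and $H$ have the same order and the same kernel there.
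Conversely, if both have order one and the same kernel, then $G\operatorname{adj}H$ vanishes at $c$, so $GH^{-1}$ is regular there.

A map of degree one is called a \emph{pencil}. Its poles have total order two.
For generic $\ol x$, the map $L(\cdot,\ol x)$ is a pencil.
If its face is separable, \eqref{eq:sep} shows that its poles and their orders are the special values of $x$ and their multiplicities.
Special values are therefore intrinsic to the equation.

\begin{lemma}\label{lem:pole}
Let a cube with the CAC property have a separable bottom equation, and let $c$ be a value of $x$ that is not special for it.
Then, for generic $\ol x$ and $\wt x$, the map $x\mapsto L(x,\ol x)M(x,\wt x)^{-1}$ is regular at $c$.
In particular $d_c(L)=d_c(M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:zc}, $LM^{-1}=\ol M^{-1}\wt L$.
At $x=c$, Equation \eqref{eq:sep} gives $\wo x$ as a function that depends on both $\ol x$ and $\wt x$.
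The pairs $(\ol x,\wo x)$ and $(\wt x,\wo x)$ are thus generic, and $\ol M$ and $\wt L$ are invertible there.
\end{proof}

\section{Proof of Lemma \ref{lem:form}}\label{app:proof}
Consider a BT of \eqref{eq:dKdV} or \eqref{eq:lsG}.
Both equations keep their form when the two directions and their parameters are exchanged, so arguments for horizontal edges also apply to vertical ones.
We write both group laws in \eqref{eq:sep} multiplicatively.
An irreducible factor of $\det L$ or $\det M$ is called \emph{mixed} if it involves both variables.

\begin{lemma}\label{lem:mixed}
Under {\rm(a)} or {\rm(b)} there are no mixed factors.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the curve defined by a mixed factor of $\det L$.
Take a generic point $(x,\ol x)$ of $\Gamma$ and a generic $\wt x$.
Then $M$ and $\ol M$ are invertible and $L$ has rank one.
The matrices $\ol ML$ and $\wt LM$ remain proportional by continuity, so $\det\wt L(\wt x,\wo x)=0$.
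If $t_1/t_0=t_{12}/t_2$ were not constant on $\Gamma$, the pair $(\wt x,\wo x)$ would be generic, which is impossible.
Hence $\Gamma$ is a level curve of $t_1/t_0$. Along it, $\ol x$ is a M\"obius function of $x$, and $\wo x$ is a M\"obius function of $\wt x$.

The same reasoning applies to the square south of the edge.
So $\Gamma$ is given by each of two equations, with constants $c,c'$:
\[
\begin{array}{lll}
 \text{dKdV:}& u\ol u-c\ol u-\ol\ka=0,& u\ol u-c'u-\ka=0,\\[2pt]
 \text{lsG:}& x(p_{l+1}-q_m\ol x)=c(q_m-p_{l+1}\ol x),& \ol x(p_l-q_mx)=c'(q_m-p_lx).
\end{array}
\]
Comparison of coefficients gives $\al_{l+1}=\al_l$ in the first case.
In the second it gives $c=c'$, $p_{l+1}=cp_l$ and $p_l=cp_{l+1}$, so $p_{l+1}^2=p_l^2$.
This contradicts (a).

Assume (b) instead, and let $\Sigma^\pm_v$ be the sets \eqref{eq:Sigma} for the top equation.
Along $\Gamma$, let $\sigma(x)$ be the kernel of $L$ and $\wt\sigma(\wt x)$ that of $\wt L$.
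By \eqref{eq:zc}, $M\sigma=\wt\sigma$.
In homogeneous coordinates the top equation holds for $v=(\operatorname{adj}L)\ol v$, $\wt v=Mv$ and $\wo v=\ol M\ol v$.
Restricting to $\Gamma$, we see that it holds for
\[
 v=\sigma(x),\qquad \wt v=\wt\sigma(\wt x),\qquad \wo v=\ol M\ol v,
\]
with $x,\wt x,\ol v$ arbitrary.

Suppose that $\sigma$ is not a constant in $\Sigma_v^+$.
By \eqref{eq:sep}, the top equation is then a nonzero bilinear equation in $\ol v,\wo v$, so it is the equation $\wo v=\ol M\ol v$.
Since $\ol M$ has degree one in each of $x$ and $\wt x$, both $\sigma$ and $\wt\sigma$ are M\"obius maps.
The cube to the south gives the analogous conclusion if $\sigma$ is not a constant in $\Sigma_v^-$.
As $\Sigma_v^+\cap\Sigma_v^-=\emptyset$, one of these suppositions holds.
So $\sigma$ is nonconstant, and then both hold.

Thus, at the vertex $(l+1,m)$, the side equations over the edges $\rN$ and $\rS$ come from the top equations on the squares $\NW$ and $\SW$ by M\"obius changes of the two western variables.
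They are separable, and the special values of $\ol v$ form the sets $\Sigma_v^-$ and $\Sigma_v^+$ of that vertex, respectively.
Apply Lemma \ref{lem:pole} to its cubes $\NE$ and $\SE$, with top and bottom exchanged.
The side equation over the edge $\rE$ then gives a pencil in $\ol v$ with poles of total order two in each of $\Sigma_v^-$ and $\Sigma_v^+$.
This contradicts \eqref{eq:d}.
\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that there are no mixed factors.
Then each vertex has pencils $Z_\rE,Z_\rN,Z_\rW,Z_\rS$ such that the side equations are
\begin{equation}\label{eq:Z}
 Z_\rE(x)v=\ol Z_\rW(\ol x)\ol v,\qquad Z_\rN(x)v=\wt Z_\rS(\wt x)\wt v.
\end{equation}
The maps $Z_\rN Z_\rE^{-1}$, $Z_\rS Z_\rW^{-1}$ are regular outside $\Sigma^+$, and $Z_\rN Z_\rW^{-1}$, $Z_\rS Z_\rE^{-1}$ are regular outside $\Sigma^-$.
\end{lemma}

\begin{proof}
We have $\det L=f_0(x)f_1(\ol x)$.
For generic $\eta,\eta'$, the map $x\mapsto L(x,\eta')L(x,\eta)^{-1}$ can have poles only at the roots of $f_0$.
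Each root is non-special for at least one of the two squares containing the edge.
Lemma \ref{lem:pole} for that square, applied with $\ol x=\eta$ and with $\ol x=\eta'$, shows that the map is regular at the root.
So the map is constant.
This gives \eqref{eq:Z} with $Z_\rE(x)=L(x,\eta)$.
The last assertion is again Lemma \ref{lem:pole}.
\end{proof}

Now assume the hypotheses of Lemma \ref{lem:form}, so that \eqref{eq:Z} holds.
On a given square, let $z_1,z_2,z_3,z_4$ be the common values in \eqref{eq:Z} on its southern, western, northern and eastern edges.

\medskip\noindent
\emph{Step 1: the maps at the corners.}
At the four corners we have
\[
 z_2=G_0(t_0)z_1,\qquad z_4=G_1(t_1)z_1,\qquad z_3=G_2(t_2)z_2=G_{12}(t_{12})z_4,
\]
where $G_0=Z_\rN Z_\rE^{-1}$, and similarly for the others.
Equation \eqref{eq:zc} says that $G_2G_0=G_{12}G_1$ whenever $t_0t_{12}=t_1t_2$, a functional equation of Pexider type.
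Replacing $(t_0,t_1)$ by $(t_0t,t_1t)$ leaves $G_1G_0^{-1}$ unchanged, so
\[
 G_0(t_0)^{-1}G_0(t_0t)=G_1(t_1)^{-1}G_1(t_1t).
\]
Both sides are therefore a function $\varphi(t)$ of $t$ alone, and $\varphi(tt')=\varphi(t)\varphi(t')$.
The same argument applies to any two adjacent corners.
If one corner map were constant, all four would be, and \eqref{eq:zc} would hold identically.
So $\varphi$ is a nontrivial algebraic homomorphism into $\PGL(\bbC)$.
It is conjugate to $z\mapsto t^kz$ with $k\geq1$ for the lsG equation, and to $z\mapsto z+t$ for the dKdV equation.

Let $\omega(c)$ be the multiplicity of $c$ in $\Sigma^+\cup\Sigma^-$, with $\omega(c)=0$ for other $c$.
We have shown that each corner map has a pole of order at least $\omega(c)$ at each special value $c$ of its square, and no other poles.

\medskip\noindent
\emph{Step 2: the four points.}
The two factors of $Z_\rN Z_\rS^{-1}=(Z_\rN Z_\rE^{-1})(Z_\rE Z_\rS^{-1})$ have no common pole. Hence
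\begin{equation}\label{eq:count}
 \omega(c)\leq d_c(Z_\rN Z_\rS^{-1})\leq d_c(Z_\rN)+d_c(Z_\rS).
\end{equation}
Both ends sum to four over all $c$, so both inequalities are equalities.
The same holds for $Z_\rE$ and $Z_\rW$.

Let $\delta^\pm$ be the total order of the poles of $Z_\rN$ in $\Sigma^\pm$, so that $\delta^++\delta^-=2$.
By Lemma \ref{lem:factor}, $Z_\rW$ has total order $\delta^+$ in $\Sigma^+$, and $Z_\rE$ has total order $\delta^-$ in $\Sigma^-$.
Then $Z_\rW$ has total order $2-\delta^-$ in $\Sigma^-$, which gives $\delta^+=\delta^-=1$.
Thus each of the four pencils has one simple pole in $\Sigma^+$ and one in $\Sigma^-$.

By Lemma \ref{lem:factor}, $Z_\rN$ and $Z_\rE$ have the same pole $s_\NE$ in $\Sigma^-$, with the same kernel $r_\NE$.
Define $\pi_\SW$, $\pi_\NW$, $\pi_\SE$ in the same way from the other pairs of adjacent edges.
The two kernels of a pencil differ, since its determinant would otherwise vanish identically.
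This gives $\{r_\NW,r_\SE\}\cap\{r_\NE,r_\SW\}=\emptyset$.
If $\pi_\NW=\pi_\SE$ or $\pi_\NE=\pi_\SW$, then $Z_\rN Z_\rS^{-1}$ would be regular at a special value, against \eqref{eq:count}.
So the four points are distinct, and by \eqref{eq:count} the $s_\nu$ exhaust $\Sigma^\pm$.

Two pencils with the same simple poles and kernels differ by a constant left factor.
Hence $Z_\rE(x)v$ and $Z_\rW(x)v$ are constant M\"obius transforms of
\begin{equation}\label{eq:zEW}
 z_\rE=\frac{(x-s_\NE)(v-r_\SE)}{(x-s_\SE)(v-r_\NE)},\qquad
 z_\rW=\frac{(x-s_\NW)(v-r_\SW)}{(x-s_\SW)(v-r_\NW)},
\end{equation}
respectively. The horizontal side equation is thus a M\"obius relation between $z_\rE$ and $\ol z_\rW$.

\medskip\noindent
\emph{Step 3: matching the two ends of an edge.}
Choose coordinates $x,v$ in which $\pi_\NE=(\infty,\infty)$.
After rescaling $z_\rE$, we may use
\[
 z_\rE=\frac{v-r_\SE}{x-s_\SE},\qquad z_\rN=\frac{v-r_\NW}{x-s_\NW}
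\]
as coordinates on the lines of $z_1$ and $z_2$.
Put $\ell(z)=(s_\NW-s_\SE)z-(r_\NW-r_\SE)$, which is not identically zero.
Its root is $\zeta=z_\rE(\pi_\NW)$, where $\zeta=\infty$ if $\ell$ is constant.
Solving for $x$ and $v$ gives
\begin{equation}\label{eq:solve}
 x-s_\NW=\frac{\ell(z_\rE)}{z_\rN-z_\rE},\qquad
 v-r_\NW=\frac{z_\rN\,\ell(z_\rE)}{z_\rN-z_\rE}.
\end{equation}
Differentiation shows that $x$ is annihilated by the vector field $\ell(z)\partial_z$, and $v$ by $z\ell(z)\partial_z$, each acting on $z_\rE$ and $z_\rN$ simultaneously.
On the line of $z_\rE$, these fields have the zero divisors $[\zeta]+[\infty]$ and $[\zeta]+[0]$.
The same holds at each corner.
In particular $z_1,\dots,z_4$ determine all eight variables of the cube, so they are algebraically independent.

Write the bottom variables as $x_i(z_i,z_{i+1})$, with $i$ modulo $4$.
Write the field just found that annihilates $x_i$ as $\chi_i^+(z_i)\partial_i+\chi_{i+1}^-(z_{i+1})\partial_{i+1}$, where $\partial_i=\partial/\partial z_i$.
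By the bottom equation, the Jacobian $\prod_i\partial_ix_i-\prod_i\partial_{i+1}x_i$ vanishes. Therefore
\[
 \prod_{i=1}^4\frac{\chi_i^+(z_i)}{\chi_i^-(z_i)}=1,
\]
and each factor is constant.
So the fields coming from the two ends of an edge have the same zero divisor.
The top equation gives the same conclusion for the fields that annihilate the $v$-variables.

On the line of $z_\rE$, let $0'$, $\infty'$, $\zeta'$ be the points where $\ol z_\rW$ equals $0$, $\infty$, $\ol z_\rW(\ol\pi_\NE)$. We have shown that
\[
 [\zeta]+[\infty]=[\zeta']+[\infty'],\qquad [\zeta]+[0]=[\zeta']+[0'].
\]
Subtraction gives $\infty'=\infty$ and $0'=0$, and then $\zeta'=\zeta$.
Thus $z_\rE$ is a constant multiple of $\ol z_\rW$, which is \eqref{eq:formE}, and this equation is satisfied by $(\pi_\NW,\ol\pi_\NE)$.
The cube to the south gives the pair $(\pi_\SW,\ol\pi_\SE)$.
Exchanging the two directions gives \eqref{eq:formN} and its two pairs. This proves assertion (1).

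\medskip\noindent
\emph{Step 4: the positions of the $s_\nu$.}
For the lsG equation, set $z_\rE=\zeta$ and keep $z_2,z_3,z_4$ generic.
By \eqref{eq:solve} and its analogue at the next corner, $(x,\ol x)=(s_\NW,\ol s_\NE)$.
On the other hand, $x\ol g=\wo x\,\wt g$ does not involve $z_1$, so it stays finite and nonzero.
Hence $s_\NW=0$ if and only if $\ol g(\ol s_\NE)=\infty$.
In the same way, $\ol xg$, $x/\wt g$ and $\wt x/g$ stay finite and nonzero as their arguments tend to $(s_\SW,\ol s_\SE)$, $(s_\SE,\wt s_\NE)$ and $(s_\SW,\wt s_\NW)$, respectively.
These four statements are assertion (2), and Lemma \ref{lem:form} follows. \qed

\end{document}
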